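\documentclass[11pt, twoside, notitlepage]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{rmk}[prop]{Remark}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\title[A short proof for a nonlinear fractional inverse problem]{A short proof of uniqueness for lower order nonlinear perturbations of the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Lai and Ohm that exterior measurements determine three nonlinear lower order terms in a fractional Laplace equation. The proof rests on one density lemma, which we derive from the Weierstrass approximation theorem, and it linearizes the solution only once. It also removes an integrability hypothesis from the theorem.
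\end{abstract}

\section{Introduction}

This note concerns the recovery of nonlinear terms in a fractional elliptic equation from exterior data. Fix $0<t<s<1$, an integer $m\geq 2$, and a bounded smooth domain $\Omega\subset\R^n$, $n\geq1$, and write $\Omega_e:=\R^n\setminus\overline\Omega$. The equation is
\begin{align}\label{eqn}
\begin{cases}
(-\Delta)^s u+q(x,u,\nabla^t u)+a(x,u)=0 & \text{ in }\Omega,\\
u=f & \text{ in }\Omega_e,
\end{cases}
\end{align}
where
\[
q(x,u,\nabla^t u):=b(x)\int_{\R^n}|\nabla^t u(x,y)|^2\,dy+u^m(x)\int_{\R^n}d(x,y)\cdot\nabla^t u(x,y)\,dy .
\]
With the usual normalizing constants $c_{n,s},c_{n,t}>0$, the fractional Laplacian and the fractional gradient \cite{Covi} are
\begin{align*}
(-\Delta)^s u(x)&:=c_{n,s}\,\mathrm{P.V.}\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy,\\
\nabla^t u(x,y)&:=\sqrt{\frac{c_{n,t}}{2}}\,\frac{y-x}{|x-y|^{n/2+t+1}}\,\big(u(x)-u(y)\big).
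\end{align*}

The coefficients are those of Lai and Ohm \cite{LO}. The function $b:\Omega\to\R$ and the vector field $d:\Omega\times\R^n\to\R^n$ satisfy
\begin{align}\label{cond bd}
b\in C(\Omega),\qquad d\in C(\Omega\times\R^n),\qquad \operatorname{supp}d\Subset\Omega\times\Omega .
\end{align}
Here $C(\Omega)$ is the Banach space of bounded continuous functions; the finiteness of $\norm{b}_{C(\Omega)}$ is also what allows the direct problem to be solved in \cite{LO}. The potential $a:\Omega\times\R\to\R$ satisfies
\begin{align}\label{cond a}
\begin{cases}
z\mapsto a(\cdot,z)\text{ is holomorphic with values in }C^s(\overline\Omega),\\
\p_z^ka(\cdot,0)=0\quad\text{for }0\leq k\leq m.
\end{cases}
\end{align}
In particular $a(x,\cdot)$ is real analytic on $\R$, and the Cauchy estimates give $C,r>0$ such that
\begin{align}\label{series}
a(x,z)=\sum_{k>m}\alpha_k(x)z^k\quad\text{for }|z|<r,\qquad \norm{\alpha_k}_{C(\Omega)}\leq Cr^{-k}.
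\end{align}
For small $f\in C_c^\infty(\Omega_e)$, problem \eqref{eqn} has a unique small solution $u_f$ (Theorem~\ref{thm:wp}). The measurements are given by the \emph{Dirichlet-to-Neumann} (DN) map
\[
\Lambda(f):=(-\Delta)^su_f\big|_{\Omega_e}.
\]

The linear equation $(-\Delta)^su+a(x)u=0$ was treated by Ghosh, Salo and Uhlmann \cite{GSU}, whose tools are unique continuation and Runge approximation. Later work covers a single measurement \cite{GRSU}, linear nonlocal perturbations \cite{BGU}, fractional magnetic potentials \cite{Covi}, semilinear equations \cite{LL19,LL22,LinLiu}, and higher order equations with local nonlinear perturbations \cite{CLY}. Uniqueness for \eqref{eqn} is the main theorem of \cite{LO}.

\subsection{Main result}
We prove that theorem in the following form.

\begin{thm}\label{thm:main}
Let $0<t<s<1$ and $m\geq2$, let $\Omega\subset\R^n$, $n\geq1$, be a bounded smooth domain, and let $W_1,W_2\subset\Omega_e$ be nonempty open sets. For $j=1,2$, let $b_j,d_j,a_j$ satisfy \eqref{cond bd} and \eqref{cond a}, and let $\Lambda_j$ be the associated DN map. Assume that, for each $f\in C_c^\infty(W_1)$,
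\begin{align}\label{same DN}
\Lambda_1(\eps f)\big|_{W_2}=\Lambda_2(\eps f)\big|_{W_2}\qquad\text{for all sufficiently small }\eps>0.
\end{align}
Then $b_1=b_2$ in $\Omega$, $a_1=a_2$ in $\Omega\times\R$, and
\[
d_1(x,y)\cdot(x-y)=d_2(x,y)\cdot(x-y)\qquad\text{in }\Omega\times\Omega .
\]
\end{thm}

\begin{rmk}
In \cite[Theorem~1.1]{LO} the DN maps agree on all $f\in C_c^\infty(W_1)$ of small norm. This implies \eqref{same DN}, whichever norm is used. That theorem also assumes $(d_1-d_2)(x,\cdot)\,|x-\cdot|^{-n/2-t}\in L^2(\Omega)$ for every $x\in\Omega$, which we do not need. As noted in \cite{LO}, the conclusion on $d$ is optimal, since only $d(x,y)\cdot(x-y)$ enters the equation.
\end{rmk}

The proof in \cite{LO}, the only one we know of, uses higher order linearization. It differentiates the solution to every order in $\eps$, applies the unique continuation theorem of \cite{GSU} to each derivative, and recovers $a$ by induction with the help of a maximum principle. To find $d$, it approximates in $L^2(\Omega)$ a discontinuous function adapted to the sign of $(d_1-d_2)(x_0,y)\cdot(y-x_0)$. The approximating solutions are then evaluated at the prescribed point $x_0$, a step that convergence in $L^2$ or almost everywhere does not by itself justify.

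In place of these ingredients we use one elementary fact: the functions $(-\Delta)^sf$, with $f$ supported in a given open subset of $\Omega_e$, are dense in $C(\overline\Omega)$. Applied in $W_2$, it shows that the two nonlinear problems have the same solutions. Applied in $W_1$, it gives Runge approximation in the $C^s$ norm, with no duality argument. We can therefore fix a point of $\Omega$ and find the coefficients at that point from two limits as $\eps\to0$ and the identity theorem for analytic functions. All $m\geq2$ are treated at once. Beyond textbook analysis, the only result we quote is the H\"older estimate of Ros-Oton and Serra \cite{RS} for the linear Dirichlet problem, on which the construction of the DN map in \cite{LO} already depends.

Several of these ideas have been used before. Li \cite{Li} applied unique continuation directly to the solutions of a nonlinear equation, a fractional diffusion equation with local power nonlinearities, and then linearized only to first order. Lin and Liu \cite{LinLiu} avoid linearization altogether for polynomial nonlinearities, and they solve the direct problem by the implicit function theorem, much as we do. The density lemma is a dual form of a classical uniqueness theorem of M.~Riesz \cite{Riesz}, and the idea of reducing it to polynomials by an inversion goes back to him. Krylov \cite{Krylov} proved a version in $C^k$ of a ball, and our proof begins as his does, with mollifiers and powers of the Laplacian. Approximation by $s$-harmonic functions in strong norms is due to Dipierro, Savin and Valdinoci \cite{DSV}; see also \cite[Theorem~1.3]{GSU}. Our contribution is to combine these ideas into a pointwise argument that separates the nonlocal term from the local one.

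Section~\ref{sec:prelim} solves the direct problem and proves the density lemma. Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Function spaces}
Functions are real valued, and $H^s(\R^n)$ is the $L^2$-based Sobolev space. We work in the Banach space $X:=C^s(\R^n)$, with norm
\[
\norm{u}_X:=\sup_x|u(x)|+\sup_{x\neq y}\frac{|u(x)-u(y)|}{|x-y|^s}.
\]
Test functions on an open set are extended by zero to $\R^n$. For $f\in C_c^\infty(\R^n)$, the function $(-\Delta)^sf$ is continuous and bounded by $C\norm{f}_{C^2(\R^n)}$.

\subsection{Well-posedness}
For $g\in L^\infty(\Omega)$, the Lax--Milgram theorem gives a unique $w\in H^s(\R^n)$ with $(-\Delta)^sw=g$ in $\Omega$ and $w=0$ in $\Omega_e$. We write $w=Gg$, and we restrict $g$ to $\Omega$ first if it is defined on a larger set. By \cite[Proposition~1.1]{RS}, $Gg\in X$ and
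\begin{align}\label{RS}
\norm{Gg}_X\leq C(\Omega,s)\norm{g}_{L^\infty(\Omega)}.
\end{align}
For $f\in C_c^\infty(\Omega_e)$, the function
\begin{align}\label{vf}
v_f:=f-G(-\Delta)^sf
\end{align}
is $s$-harmonic in $\Omega$, equals $f$ in $\Omega_e$, and satisfies $\norm{v_f}_X\leq C\norm{f}_{C^2(\R^n)}$.

For $u,v\in X$ and $x\in\Omega$, put
\begin{align*}
h(u,v)(x)&:=\int_{\R^n}\nabla^tu(x,y)\cdot\nabla^tv(x,y)\,dy,\\
Du(x)&:=\int_{\R^n}d(x,y)\cdot\nabla^tu(x,y)\,dy .
\end{align*}
With $y=x+\xi$, we have
\[
|\nabla^tu(x,x+\xi)|\leq C\norm{u}_X\frac{\min\{1,|\xi|^s\}}{|\xi|^{n/2+t}},\qquad
|d(x,x+\xi)|\leq C\,\mathbf 1_{\{|\xi|\leq\operatorname{diam}\Omega\}}.
\]
Both bounds are independent of $x$ and belong to $L^2(\R^n)$, because $0<t<s$. By the Cauchy--Schwarz inequality and dominated convergence, $h:X\times X\to C(\Omega)$ is bounded and bilinear, and $D:X\to C(\Omega)$ is bounded and linear. By \eqref{series}, the whole nonlinear term of \eqref{eqn} is
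\begin{align}\label{N}
N(u):=b\,h(u,u)+u^mDu+\sum_{k>m}\alpha_ku^k\qquad\text{for }\norm{u}_X<r.
\end{align}
This is a norm convergent power series in $u$ with no terms of degree less than two. Thus $N$ is a $C^1$ map from this ball into $C(\Omega)$, with $N(0)=0$ and $N'(0)=0$.

\begin{thm}[Well-posedness]\label{thm:wp}
Assume \eqref{cond bd} and \eqref{cond a}. There is $\delta>0$ such that, whenever $f\in C_c^\infty(\Omega_e)$ is small enough in $C^2(\R^n)$, problem \eqref{eqn} has exactly one solution $u_f\in X\cap H^s(\R^n)$ with $\norm{u_f}_X<\delta$. For every $f\in C_c^\infty(\Omega_e)$,
\begin{align}\label{limit}
\eps^{-1}u_{\eps f}\to v_f\quad\text{in }X\qquad\text{as }\eps\to0.
\end{align}
\end{thm}

\begin{proof}
A function $u\in X$ with $\norm{u}_X<r$ is an $H^s$ solution of \eqref{eqn} if and only if $u-f=-G\big((-\Delta)^sf+N(u)\big)$, that is,
\[
\Phi(u):=u+GN(u)=v_f .
\]
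By \eqref{RS}, $\Phi$ is a $C^1$ map into $X$ with $\Phi(0)=0$ and $\Phi'(0)=I$. By the inverse function theorem, it maps some ball $\{\norm{u}_X<\delta\}$ diffeomorphically onto a neighborhood of $0$. Hence $u_f=\Phi^{-1}(v_f)$ exists and is unique for small $f$, and $u_{\eps f}=\Phi^{-1}(\eps v_f)=\eps v_f+o(\eps)$ in $X$.
\end{proof}

\subsection{The DN map}
By the uniqueness in Theorem~\ref{thm:wp}, for small $\eps$ the function $u_{\eps f}$ is the small solution used in \cite{LO}. The DN map is understood in the weak sense, as it is there: for small $f$ and $\varphi\in C_c^\infty(\Omega_e)$,
\begin{align}\label{DN}
\langle\Lambda(f),\varphi\rangle=\int_{\R^n}(-\Delta)^{s/2}u_f\,(-\Delta)^{s/2}\varphi\,dx=\int_{\R^n}u_f\,(-\Delta)^s\varphi\,dx .
\end{align}

\subsection{A density lemma}
The next lemma supplies both the unique continuation and the approximation that we need.

\begin{lemma}\label{lem:density}
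If $W\subset\Omega_e$ is open and nonempty, then the space
\[
V:=\big\{(-\Delta)^sf\big|_{\overline\Omega}:\ f\in C_c^\infty(W)\big\}
\]
is dense in $C(\overline\Omega)$.
\end{lemma}

\begin{proof}
Translate so that $0\in W$, and put $\gamma:=n+2s$. Let $E$ be the linear span of all derivatives, of order zero or more, of $|y|^{-\gamma}$ on $\R^n\setminus\{0\}$. For $f\in C_c^\infty(W)$ we have $(-\Delta)^sf=-c_{n,s}|\cdot|^{-\gamma}*f$ on $\overline\Omega$. Take $f=\p^\beta\rho_\sigma$, where $\rho_\sigma$ is a standard mollifier, and let $\sigma\to0$. Since $0\notin\overline\Omega$, the convergence is uniform on $\overline\Omega$, and so $E|_{\overline\Omega}\subset\overline V$.

For a multi-index $\beta$ and an integer $j\geq0$, let $g_{\beta,j}(y):=y^\beta|y|^{-\gamma-2j}$. Then
\begin{align*}
\Delta g_{0,j}&=(\gamma+2j)(2s+2j+2)\,g_{0,j+1},\\
\p_ig_{\beta,j}&=\beta_i\,g_{\beta-e_i,j}-(\gamma+2j)\,g_{\beta+e_i,j+1},
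\end{align*}
where the term containing $\beta_i$ is absent if $\beta_i=0$. The space $E$ is closed under differentiation, so the first identity gives $g_{0,j}\in E$ for all $j$. The second then gives $g_{\beta,j}\in E$ for all $j\geq|\beta|$, by induction on $|\beta|$. Taking $j=|\beta|$, we see that $E$ contains
\[
|y|^{-\gamma}P\big(y/|y|^2\big)\qquad\text{for every polynomial }P.
\]
The inversion $y\mapsto y/|y|^2$ is a homeomorphism of $\overline\Omega$ onto a compact set, and $|y|^{-\gamma}$ is continuous and positive on $\overline\Omega$. By the Weierstrass theorem, these functions are dense in $C(\overline\Omega)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $u_{j,f}$ and $N_j$ denote the solution and the nonlinear term for the coefficients $b_j,d_j,a_j$. From now on
\[
b:=b_1-b_2,\qquad d:=d_1-d_2,\qquad a:=a_1-a_2,
\]
and $D$, $\alpha_k$, $N$ are formed from these differences. Since \eqref{N} is linear in the coefficients, $N=N_1-N_2$ near $0$. We begin with two consequences of Lemma~\ref{lem:density}.

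\begin{prop}\label{prop}
Under the hypotheses of Theorem~\ref{thm:main}, the following hold.
\begin{enumerate}
\item[(i)] For $f\in C_c^\infty(W_1)$ and small $\eps>0$, the solutions $u_{1,\eps f}$ and $u_{2,\eps f}$ are one function $u_{\eps f}$, and
\begin{align}\label{identity}
N(u_{\eps f})(x)=0\qquad\text{for every }x\in\Omega.
\end{align}
\item[(ii)] For $\phi\in C_c^\infty(\Omega)$ there are $f_k\in C_c^\infty(W_1)$ with $v_{f_k}-f_k\to\phi$ in $X$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The function $w:=u_{1,\eps f}-u_{2,\eps f}$ is continuous and vanishes outside $\Omega$. By \eqref{same DN} and \eqref{DN}, $\int_\Omega w\,(-\Delta)^s\varphi\,dx=0$ for all $\varphi\in C_c^\infty(W_2)$. Lemma~\ref{lem:density} gives $\int_\Omega w^2\,dx=0$, so $w=0$. Subtracting the two equations shows that $N(u_{\eps f})=0$ as a distribution in $\Omega$, and hence everywhere in $\Omega$ by continuity.

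(ii) By Lemma~\ref{lem:density}, choose $f_k\in C_c^\infty(W_1)$ with $-(-\Delta)^sf_k\to(-\Delta)^s\phi$ uniformly on $\overline\Omega$. By \eqref{vf} and \eqref{RS}, $v_{f_k}-f_k\to G(-\Delta)^s\phi=\phi$ in $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $x\in\Omega$ and a function $\chi\in C_c^\infty(\Omega)$ with $\chi(x)=1$.

\medskip
\noindent\textbf{Step 1. Recover $b$.}
Take a nonzero $f\in C_c^\infty(W_1)$, divide \eqref{identity} by $\eps^2$, and let $\eps\to0$. All terms of \eqref{N} except the first have degree at least $m+1>2$, so \eqref{limit} gives
\[
b(x)\int_{\R^n}|\nabla^tv_f(x,y)|^2\,dy=0.
\]
The function $v_f$ is continuous, and it is not constant because it equals $f$ in $\Omega_e$. The integral is therefore positive, and $b(x)=0$.

\medskip
\noindent\textbf{Step 2. Recover $d$.}
Define a bounded linear functional on $X$ by
\[
\ell(v):=Dv(x)+\alpha_{m+1}(x)v(x).
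\]
Since $b(x)=0$, dividing \eqref{identity} by $\eps^{m+1}$ and letting $\eps\to0$ gives
\[
v_f(x)^m\,\ell(v_f)=0\qquad\text{for all }f\in C_c^\infty(W_1).
\]
Such an $f$ vanishes in $\Omega$, and $d(x,\cdot)$ is supported in $\Omega$, so $f(x)=\ell(f)=0$. We may thus replace $v_f$ by $v_f-f$ and use Proposition~\ref{prop}(ii) to obtain
\[
\phi(x)^m\,\ell(\phi)=0\qquad\text{for all }\phi\in C_c^\infty(\Omega).
\]
For $\eta\in C_c^\infty(\Omega\setminus\{x\})$, both $\chi$ and $\chi+\eta$ equal $1$ at $x$. Hence
\[
0=\ell(\chi+\eta)-\ell(\chi)=\ell(\eta)=\sqrt{\frac{c_{n,t}}{2}}\int_\Omega\frac{d(x,y)\cdot(x-y)}{|x-y|^{n/2+t+1}}\,\eta(y)\,dy .
\]
As $\eta$ is arbitrary and $d$ is continuous, $d(x,y)\cdot(x-y)=0$ for all $y\in\Omega$.

\medskip
\noindent\textbf{Step 3. Recover $a$.}
By Step 2, $Du(x)=0$ for every $u\in X$. Together with Step 1, this reduces \eqref{identity} at $x$ to
\[
a\big(x,u_{\eps f}(x)\big)=0.
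\]
Proposition~\ref{prop}(ii) with $\phi=\chi$ provides $f\in C_c^\infty(W_1)$ with $v_f(x)\neq0$. By \eqref{limit}, the numbers $u_{\eps f}(x)$ are nonzero for small $\eps>0$ and tend to $0$. The zeros of the analytic function $a(x,\cdot)$ therefore accumulate at $0$, and so $a(x,\cdot)=0$ on $\R$.

Since $x\in\Omega$ was arbitrary, the theorem follows.
\end{proof}

\begin{rmk}
Theorem~\ref{thm:main} also holds for $m=1$. Only Step 1 changes: the limit there becomes $b(x)h(v_f,v_f)(x)+v_f(x)\ell(v_f)=0$. Choosing $f\neq0$ in the kernel of the linear functional $f\mapsto v_f(x)$ on $C_c^\infty(W_1)$ again gives $b(x)=0$.
\end{rmk}

\end{document}
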